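\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\xii}{\xi^{(\infty)}}

\title{Subgraph and induced subgraph counts in configuration models\\ for every power-law exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic number of copies, and of induced copies, of every connected graph in the erased configuration model with power-law degrees, for every exponent $\tau>1$. Unless the count vanishes with high probability, it has a non-zero limit law after division by $n^{a_1}(\log n)^{a_2}(\log\log n)^{a_3}\cdots$, where the exponents come from finitely many linear programs. For degrees with $\tau\in(1,2)$, the exponent $a_1$ of a subgraph count is the fractional independence number. For induced subgraphs and $\tau\in(2,3)$, we show that the published formula for $a_1$ needs a correction, and that iterated logarithms of every depth occur.
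\end{abstract}

\section{Introduction}

In a network with power-law degrees, vertices of very different sizes compete to host a given small subgraph. Vertices of large degree are easily joined, but there are few of them. Van der Hofstad, van Leeuwaarden and Stegehuis \cite{HLS} turned this competition into an optimization problem for the erased configuration model with exponent $\tau\in(2,3)$. Their main theorem concerns the order of magnitude of subgraph and induced subgraph counts when the optimizer is unique. They obtain a limit when all optimal degrees are of order $\sqrt n$, and they conjecture that a non-unique optimizer produces extra factors $\log n$.

The method has since been applied to rank-1 inhomogeneous random graphs \cite{SHL}, uniform random graphs \cite{S} and large deviations \cite{MSZ}. In the rank-1 model, Janssen, van Leeuwaarden and Shneer \cite{JLS} computed the expected numbers of cliques and cycles, including a logarithmic factor for even cycles. Outside the range $(2,3)$ there are laws of large numbers under moment conditions \cite{K}, and results on wedges and triangles in a model with infinite-mean weights \cite{AGHL}. Stable limits for tree counts are known in a spatial model \cite{HO}.

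In this paper we remove both the uniqueness assumption and the restriction on $\tau$, and we prove convergence in distribution in all cases. This requires two changes to the optimization problem. First, degrees that maximize the expected count are of no use if some part of the graph is unlikely to exist on such degrees, so we add an existence constraint for every part. Second, a non-unique optimizer relaxes these constraints slightly. This leads to another optimization problem on the scale $\log\log n$, whose optimizer may again be non-unique, and so on. The process stops after finitely many steps, but no number of steps suffices for all graphs.

\paragraph{The erased configuration model.}
Let $D_1,\dots,D_n$ be independent copies of a positive integer-valued random variable $D$ with
\begin{equation}\label{tail}
\PP(D>x)=cx^{-\alpha}(1+o(1)),\qquad \alpha=\tau-1>0,\quad c>0.
\end{equation}
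The assumption on the mass function in \cite{HLS} implies \eqref{tail}. If $L_n=\sum_vD_v$ is odd, increase $D_n$ by one. Attach $D_v$ half-edges to vertex $v$, match all half-edges uniformly, delete loops and merge parallel edges.

\paragraph{Quenched and annealed.}
Our theorems include the randomness of the degrees. The proofs first treat a fixed typical degree sequence and then average.

\paragraph{Subgraph counts.}
Let $H=(V,E)$ be connected, with $V=[k]$ and $k\ge2$. The set $\bar E$ of \emph{forbidden pairs} is empty when we count subgraphs, and consists of all non-edges of $H$ when we count induced subgraphs. For $U\subseteq V$, a \emph{$U$-tuple} is a family $v=(v_i)_{i\in U}$ of distinct vertices. It is \emph{present} if $v_i,v_j$ are adjacent for all $ij\in E$ inside $U$, and non-adjacent for all $ij\in\bar E$ inside $U$. We write $\II_v$ for the indicator of this event. A \emph{copy} is a present $V$-tuple, and $N$ is the number of copies.

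\paragraph{Paper outline.}
Section~\ref{s:main} states the results and Section~\ref{s:over} outlines the proofs. Section~\ref{s:prel} collects the basic estimates. Section~\ref{s:proof} derives the main theorem from three lemmas, which are proved in Sections~\ref{s:loc}--\ref{s:conv}. Sections~\ref{s:expl} and~\ref{s:ind} solve the optimization problems in the announced cases.

\paragraph{Notation.}
We put $\omega_1=\log n$ and $\omega_{r+1}=\log\omega_r$, and assume that $n$ is large. The coordinate projection $\RR^V\to\RR^U$ is $\pi_U$, the set of edges of $H$ inside $U$ is $E(U)$, and $t_+=\max(t,0)$. The letters $C,\kappa$ denote positive constants that may change from line to line. We abbreviate ``with probability tending to one'' to w.h.p.

\section{Main results}\label{s:main}

The total degree is of order $e^\lambda$, where
\[
\lambda=\lambda_1\omega_1+\lambda_2\omega_2,\qquad \lambda_1=\max(1,1/\alpha),\qquad \lambda_2=\mathbf 1_{\{\alpha=1\}}.
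\]
Put $\lambda_r=0$ for $r\ge3$. Let $J=(V_J,E_J)$ be a subgraph of $H$, not necessarily induced or connected. The expected number of copies of $J$ on vertices with degrees of order $e^{x_i}$ is about $e^{F_J(x)}$, where
\begin{equation}\label{FJ}
F_J(x)=\sum_{i\in V_J}(\omega_1-\alpha x_i)+\sum_{ij\in E_J}(x_i+x_j-\lambda),
\end{equation}
as long as no edge probability saturates. Saturation is accounted for by
\[
F_U(x)=\min_{J:\,V_J=U}F_J(x)=\sum_{i\in U}(\omega_1-\alpha x_i)-\sum_{ij\in E(U)}(\lambda-x_i-x_j)_+ .
\]

\subsection{A sequence of optimization problems}

For $y\in\RR^V$ and $r\ge1$, let
\[
f_{J,r}(y)=\sum_{i\in V_J}(\mathbf 1_{\{r=1\}}-\alpha y_i)+\sum_{ij\in E_J}(y_i+y_j-\lambda_r).
\]
\emph{Stage $r$} is the linear program that maximizes $z$ over $(y,z)$, subject to some of the constraints
\[
\begin{array}{lll}
(\mathrm O_J)& f_{J,r}(y)-z\ge0, & V_J=V,\\
(\mathrm X_J)& f_{J,r}(y)+d_{r-1}(V_J)\ge0, & V_J\ne\varnothing,\\
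(\mathrm B_i)& y_i\ge0, & i\in V,\\
(\mathrm A_{ij})& \lambda_r-y_i-y_j\ge0, & ij\in\bar E .
\end{array}
\]
Stage 1 uses all constraints, with $d_0=0$. Let $z_r$ be the value of stage $r$, let $P_r$ be its set of optimal $y$, and let $T_r$ be the linear span of $P_r-P_r$. With $T_0=\{0\}$, define
\[
d_r(U)=\dim\pi_UT_r-\dim\pi_UT_{r-1}.
\]
Stage $r+1$ \emph{retains} those constraints of stage $r$ that are tight at every optimal solution, and no others.

The constraints $(\mathrm O_J)$ define the objective, and $(\mathrm X_J)$ says that $J$ must exist. If $\pi_UP_1$ has dimension $d$, then about $(\log n)^d$ degree ranges are available for $U$, and a copy is needed in only one of them. This explains the term $d_{r-1}(V_J)$.

Put $R=k+2$. Lemma~\ref{l:lp} shows that the stages have optimal solutions and coincide from stage $R+1$ onwards. Our normalization is
\begin{equation}\label{bn}
b_n=\exp\Big(\sum_{r=1}^Ra_r\omega_r\Big)=n^{a_1}(\log n)^{a_2}(\log\log n)^{a_3}\cdots,\qquad a_r=z_r+d_{r-1}(V).
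\end{equation}
The constraints of stage $R+1$ are called \emph{permanent}. A set $U\subseteq V$ is \emph{critical} if it is empty or equals $V_J$ for a permanent $(\mathrm X_J)$. The \emph{core} $V^*$ is the union of all critical sets.

\subsection{General subgraphs}

If $\tau>3$ and $H$ has more than one cycle, then $N=0$ w.h.p.\ (see Section~\ref{s:prob}). The following theorem covers all other cases.

\begin{theorem}[General (induced) subgraphs]\label{t:main}
Let $\tau>1$, and let $H$ be connected, with at most one cycle if $\tau>3$. The following hold for subgraphs and for induced subgraphs.
\begin{enumerate}
\item $N/b_n$ converges in distribution to a finite random variable $Z$ with $\PP(Z>0)>0$. The convergence is joint for any finite collection of counts.
\item If $\tau<3$ or $H$ is a tree, then $Z>0$ almost surely.
\item Let $\tau\ge2$. Then $Z$ is a constant if $V^*=\varnothing$, and has unbounded support otherwise.
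\item For every $\varepsilon>0$, all but $o_{\PP}(b_n)$ copies $v$ have $(\log D_{v_i}/\log n)_{i\in V}$ within distance $\varepsilon$ of $P_1$.
\end{enumerate}
\end{theorem}

\subsection{Explicit scalings for subgraphs}

The \emph{fractional independence number} $\iota(H)$ is the maximum of $\sum_iu_i$ over all $u\in[0,1]^V$ with $u_i+u_j\le1$ for $ij\in E$.

\begin{theorem}[Scalings of subgraph counts]\label{t:expl}
For subgraph counts, $b_n$ is as follows.
\begin{enumerate}
\item If $\tau\in(1,2)$, then $b_n=n^{\iota(H)}(\log n)^d$, where $d$ is the dimension of the set of vectors $u$ that attain $\iota(H)$.
\item If $\tau\in(2,3)$, then $b_n=n^a(\log n)^d$, where $a$ is the maximum over $[0,1/\alpha]^V$ of
$\sum_i(1-\alpha y_i)-\sum_{ij\in E}(1-y_i-y_j)_+$, and $d$ is the dimension of the set of maximizers.
\item If $\tau=2$ and $H$ is a star with $m\ge2$ leaves, then $b_n=(n\log\log n/\log n)^m$.
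\item If $\tau>3$ and $H$ is the tree with exactly two non-leaves, both of degree $m>\alpha$, then $b_n=(n\log n)^{(m-1)/(\tau-2)}$.
\end{enumerate}
\end{theorem}

The scaling in (i) does not depend on $\tau$. It is $n\log n$ for edges, $n^{k/2}$ for larger cliques and odd cycles, and $n^{k/2}\log n$ for even cycles. The largest possible number of copies of $H$ in a graph with $m$ edges is of order $m^{\iota(H)}$ \cite{A,FK}. Thus, for $\tau\in(1,2)$, the model is extremal for every $H$ at once, up to logarithmic factors. Part (ii) is the form conjectured in \cite[Section 2.5]{HLS}.

\subsection{Induced subgraphs}

For induced subgraphs, the existence constraints can change the power of $n$. Let $H_m$ be obtained by joining one vertex of $K_6$ to the centre of a star with $m$ leaves.

\begin{theorem}[A correction for induced subgraphs]\label{t:counter}
Let $\tau\in(2,3)$ and $m\ge28$. For induced copies of $H_m$,
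\[
b_n=n^{2+(m+2-2\tau)(4-\tau)/(5-\tau)},
\]
and the optimal degree exponents are $0$, $1/(5-\tau)$ and $(4-\tau)/(5-\tau)$. The graph $H_m$ satisfies the hypothesis of the induced version of \cite[Theorem 2.1]{HLS}, but not its conclusion.
\end{theorem}

The next result shows that \eqref{bn} cannot be truncated.

\begin{theorem}[All iterated logarithms occur]\label{t:iter}
Let $\tau\in(2,3)$ and $r\ge1$. There is a connected graph whose induced count has $a_1,\dots,a_{r+1}>0$.
\end{theorem}

\subsection{Discussion and outlook}

\paragraph{Origins of the method.}
The objective of stage 1 comes from \cite{HLS}. Conditions on all subgraphs are familiar from thresholds in $G(n,p)$ \cite{B} and from generalized random energy models \cite{BK}. Our treatment of the core through minimal extensions follows an idea of Bollob\'as and Wierman \cite{BW}. The multinomial attachment of small vertices to hubs for $\tau<2$ appears in \cite{BHH}.

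\paragraph{What remains open.}
The proof constructs the law of $Z$, but gives no closed form for it in general. We also do not treat slowly varying factors in \eqref{tail}, which would interact with the logarithms in $b_n$.

\section{Overview of the proofs}\label{s:over}

Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process. The ratios $\Gamma_v/\Gamma_{n+1}$ are uniform order statistics. After relabelling the vertices, we may therefore take
$D_v=\min\{j\ge1:\PP(D>j)\le\Gamma_v/\Gamma_{n+1}\}$, up to the parity correction, which affects none of the following properties. Since $\Gamma_v/v\to1$, almost surely:
\begin{enumerate}[label=(D\arabic*)]
\item $D_v\le C(n/v)^{1/\alpha}$ for all $v\le n$;
\item $D_v/n^{1/\alpha}\to h_v:=(c/\Gamma_v)^{1/\alpha}$ for fixed $v$, and $\#\{v:D_v=\delta\}/n\to\PP(D=\delta)$ for fixed $\delta$;
\item $\#\{v:D_v>t_n\}\sim cnt_n^{-\alpha}$ whenever $t_n\to\infty$ and $t_n=o(n^{1/\alpha})$;
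\item $L_ne^{-\lambda}$ converges to $\sum_vh_v$, $c$ or $\EE D$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
\end{enumerate}
Here (D4) follows from (D1) and (D2) when $\alpha\ne1$. For $\alpha=1$, insert (D1) and (D3) into $L_n=\int_0^\infty\#\{v:D_v>t\}\,dt$. In Sections~\ref{s:prel}--\ref{s:conv} we fix such degrees. Probabilities are conditional on them, and constants may depend on them.

The proof has three steps. First moment bounds, applied one scale at a time, confine almost all copies to a neighbourhood of the optimal degrees. A second moment bound then shows that each copy of the core has a predictable number of extensions. Finally, the number of copies of the core is tight, and we prove its convergence by inclusion--exclusion.

\section{Connection probabilities and optimal degrees}\label{s:prel}

\subsection{The probability of a subgraph}\label{s:prob}

Fix a finite set $I$ and disjoint sets $\cE,\bar\cE$ of pairs in $I$. For distinct vertices $(v_i)_{i\in I}$, which may depend on $n$, put
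\[
\theta_{ij}=D_{v_i}D_{v_j}/L_n,\qquad p=\prod_{ij\in\cE}\min(1,\theta_{ij}).
\]
Let $\cA$ be the event that the pairs in $\cE$ are adjacent and those in $\bar\cE$ are not. The function $g(t)=(1-e^{-t})/\min(1,t)$ extends to a positive continuous function on $[0,\infty]$.

\begin{lemma}[Connection probabilities]\label{l:prob}\leavevmode
\begin{enumerate}
\item Uniformly in the vertices, $\PP(\cA)\le(1+o(1))p$, and $\PP(\cA)\le Cpe^{-\theta_{ij}/8}$ for every $ij\in\bar\cE$.
\item Suppose that $D_{v_i}=\delta_i$ is constant for $i\in I_0$ and tends to infinity for $i\notin I_0$. Suppose also that $D_{v_i}/L_n\to q_i$ and $\theta_{ij}\to t_{ij}\in[0,\infty]$. Then
\begin{equation}\label{fact}
\frac{\PP(\cA)}p\to\prod_{ij\in\cE,\ i,j\notin I_0}g(t_{ij})\prod_{ij\in\bar\cE,\ i,j\notin I_0}e^{-t_{ij}}\prod_{i\in I_0}\psi_i .
\end{equation}
Here, with $\rho_i=\#\{j:ij\in\cE,\ q_j=0\}$ and $(\delta)_\rho$ the falling factorial,
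\[
\psi_i=\psi_i'\,(\delta_i)_{\rho_i}\,\delta_i^{-\rho_i}\prod_{j:\,ij\in\cE,\ q_j>0}\min(1,\delta_iq_j)^{-1}.
\]
To define $\psi_i'$, throw $(\delta_i-\rho_i)_+$ independent balls, each landing on $j$ with probability $q_j$. Then $\psi_i'$ is the probability of hitting every $j$ with $ij\in\cE$ and $q_j>0$, and no $j$ with $ij\in\bar\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_{ij}$ be the number of edges between $v_i$ and $v_j$ before erasure. With $r_i=\sum_jr_{ij}$ and $r=\sum_{ij}r_{ij}$, counting half-edges gives
\begin{equation}\label{mom}
\EE\prod_{ij}(X_{ij})_{r_{ij}}=\frac{\prod_i(D_{v_i})_{r_i}}{(L_n-1)(L_n-3)\cdots(L_n-2r+1)}.
\end{equation}
Pairing the half-edges of $v_i$ takes at least $D_{v_i}/2$ steps. Until $v_j$ is hit, each step hits it with probability at least $D_{v_j}/L_n$. Hence
\begin{equation}\label{avoid}
\PP(X_{ij}=0)\le e^{-\theta_{ij}/2}.
\end{equation}

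(i) Let $Y$ be the product of the $X_{ij}$ over $ij\in\cE$ with $\theta_{ij}<1$. It counts the choices of one matched pair of half-edges for each such $ij$. We have $Y\ge1$ on $\cA$, and $\EE Y\le(1+o(1))p$. Given one choice, the remaining matching is a configuration model in which each degree has dropped by at most $|I|$. If $ij\in\bar\cE$ and $\theta_{ij}\ge2|I|$, then both degrees are at least $2|I|$, so at least half of each remains. Now apply \eqref{avoid}. For smaller $\theta_{ij}$, adjust $C$.

(ii) Let instead $Y=\prod_{ij\in\cE_0}X_{ij}$, where $\cE_0=\{ij\in\cE:t_{ij}=0\}$. By \eqref{mom},
\[
\EE Y=\Big(\prod_{i\in I_0}(\delta_i)_{\rho_i}\delta_i^{-\rho_i}+o(1)\Big)\prod_{ij\in\cE_0}\theta_{ij},\qquad
\sum_{ij\in\cE_0}\EE[Y(X_{ij}-1)]=o(p).
\]
So $\PP(\cA)=\EE[Y\mathbf 1_{\cA}]+o(p)$. Condition on one choice counted by $Y$. By \eqref{avoid}, pairs with $t_{ij}=\infty$ are w.h.p.\ adjacent. For the other pairs, apply \eqref{mom} to the remaining matching. The factorial moments converge to those of the following independent variables: a Poisson$(t_{ij})$ variable for each pair avoiding $I_0$, and the multinomial vector of ball counts for each $i\in I_0$. The method of moments gives \eqref{fact}.
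\end{proof}

By passing to subsequences, \eqref{fact} holds uniformly, with $\theta_{ij}$ in place of $t_{ij}$ and an additive error $o(1)$, over any family of tuples on which the assumptions on the degrees hold uniformly.

Suppose that $\tau>3$ and $H$ has two cycles. Its 2-core has minimum degree at least two and a vertex of degree at least three. By (i), its expected count is at most $C\prod_i\sum_v(D_v/\sqrt{L_n})^{\deg(i)}$. By (D1), each factor is bounded and one tends to zero. So $N=0$ w.h.p. From now on we exclude this case.

\subsection{The optimization problems}

\begin{lemma}[Solving the stages]\label{l:lp}\leavevmode
\begin{enumerate}
\item Every stage $r$ has an optimal solution, and $P_r$ is the sum of a polytope and $T_{r-1}$.
\item If a stage $r\ge2$ has no constant terms, then $z_r=0$, $P_r=T_{r-1}$, and all later stages coincide with it. Moreover $d_R=0$, so this applies to $r=R+1$.
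\item If $\tau<3$ or $H$ is a tree, there is a vector $\hat u$ at which the linear parts of all constraints $(\mathrm X),(\mathrm B),(\mathrm A)$ of stage 2 are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Stage 1 is feasible: take $y_i=\lambda_1/2$ if $\alpha\le2$, and $y=0$ otherwise. Its constraints force $0\le y_i\le1/\alpha$, so $P_1$ is a polytope. For small $\varepsilon>0$, let $\hat y_i=\lambda_1/2-\varepsilon$ if $\alpha<2$, and $\hat y_i=\varepsilon$ if $\alpha\ge2$ and $H$ is a tree. Then $\hat y$ satisfies $(\mathrm X),(\mathrm B),(\mathrm A)$ strictly. Subtracting a point of $P_1$ proves (iii).

Suppose that stage $r$ has been solved, and take $y^{(r)}$ in the relative interior of $P_r$. The retained constraints are exactly those that are tight at $(y^{(r)},z_r)$. Their homogeneous versions therefore describe the feasible directions $(u,\zeta)$ at this point. The directions with $\zeta\ge0$ form exactly $T_r\times\{0\}$.

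The same homogeneous system is the recession cone of stage $r+1$. That stage is feasible. Indeed, $(0,0)$ works if $\lambda_{r+1}=0$, and otherwise a large multiple of $\hat u$ works with a sufficiently negative $z$. So its value is finite, and $P_{r+1}$ has recession cone $T_r$. This proves (i) and the first part of (ii). The spaces $T_r$ increase, so $T_r=T_{r-1}$ for some $2\le r\le R$. Then stage $r+1$ has no constant terms, and $d_j=0$ for all $j\ge r$.
\end{proof}

Keep the points $y^{(r)}$, and put
\[
x^\circ=\sum_{r\le R}\omega_ry^{(r)},\qquad w(U)=\sum_{r\le R}d_r(U)\omega_{r+1}.
\]
The \emph{slacks} of $(\mathrm O_J),(\mathrm X_J),(\mathrm B_i),(\mathrm A_{ij})$ at $x\in\RR^V$ are, respectively,
\[
F_J(x)+w(V)-\log b_n,\qquad F_J(x)+w(V_J),\qquad x_i,\qquad\lambda-x_i-x_j .
\]
Fix a constraint. Let $\ell_r(y)$ be its left-hand side at $(y,z_r)$ in the stage-$r$ formula, whether or not it is retained, and let $\ell$ be its linear part in $y$. The definitions and $d_R=0$ give
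\begin{equation}\label{slack}
\text{slack at }\sum_{r\le R}\omega_ry_r+u\quad=\quad\sum_{r\le R}\omega_r\ell_r(y_r)+\ell(u)\qquad(y_r,u\in\RR^V).
\end{equation}

Call $i\in V$ \emph{bounded} if $(\mathrm B_i)$ is permanent, a \emph{hub} if $\{i\}$ is critical, and \emph{free} otherwise. In the first two cases $y_i$ is constant on every $P_r$. Then $w(\{i\})=0$, and $x_i^\circ$ equals $0$ or $\omega_1/\alpha$, respectively. In particular, $T_R$ is supported on the free vertices.

A flag and one further subspace always admit a common adapted basis. Choose a basis of the vectors supported on the free vertices that contains a basis of each $T_r$, and a basis of the vectors supported on the free vertices outside $V^*$. Add the unit vectors of the bounded vertices and hubs to get a basis $(\beta_a)$ of $\RR^V$.

The \emph{level} of $\beta_a$ is the least $r$ with $\beta_a\in T_r$, or $\infty$ if there is none. Its \emph{scale} is $\sigma_a=\omega_r$ at level $r<\infty$, and $\sigma_a=1$ at level $\infty$. We use the coordinates $\xi$ defined by
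\begin{equation}\label{coord}
x(\xi)=x^\circ+\sum_a\sigma_a\xi_a\beta_a=\sum_{r\le R}\omega_r(y^{(r)}+\xi^{(r)})+\xii,
\end{equation}
where $\xi^{(r)}$ is the sum of the $\xi_a\beta_a$ of level $r$. Note that $\prod_a\sigma_a=e^{w(V)}$. By Lemma~\ref{l:lp}, $P_r-y^{(r)}=Q_r+T_{r-1}$, where $Q_r$ is a polytope in the span of the level-$r$ vectors, with $0$ in its interior relative to that span. Let
\[
\Omega=\{\xi:\xi^{(r)}\in\operatorname{int}Q_r\text{ for all }r\le R\}.
\]
Below, a \emph{fixed} function is one that does not depend on $n$.

\begin{lemma}[Structure near the optimum]\label{l:str}
The following hold for $x=x(\xi)$, uniformly on compact subsets of $\Omega$.
\begin{enumerate}
\item A permanent slack is a fixed linear function of $\xii$. Every other slack is at least $\kappa\omega_R$.
\item $F_V+w(V)-\log b_n$ is a fixed continuous function of $\xii$, and so is $F_U+w(U)$ for critical $U$. For other $U$, $F_U+w(U)\to\infty$.
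\item For $ij\in E\cup\bar E$, the form $x_i+x_j-\lambda$ is a fixed linear function of $\xii$, or tends to $-\infty$, or tends to $+\infty$. The last case requires $ij\in E$.
\item If $i$ is not bounded, then $x_i\ge\kappa\omega_R$ and $w(\{i\})=o(x_i)$. If $i$ is not a hub, the same holds with $\omega_1-\alpha x_i$ in place of $x_i$.
\item The core is critical. It contains all hubs, and all neighbours of its own bounded vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert \eqref{coord} into \eqref{slack}. If a constraint is dropped after stage $r$, then the terms before the $r$th vanish, and the $r$th is at least $\kappa\omega_r$. If it is never dropped, only $\ell(\xii)$ remains. This proves (i). Some $(\mathrm O_J)$ is permanent, since stage $R+1$ is bounded. Taking minima gives (ii). For $ij\in E$, part (iii) follows by comparing this $J$ with the graph obtained by adding or deleting $ij$. For $ij\in\bar E$ it follows from (i).

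For (iv), suppose that $(\mathrm B_i)$ or $(\mathrm X_{\{i\}})$ is dropped after stage $r$. Then $y_i$ is constant on $P_1,\dots,P_{r-1}$, so $w(\{i\})=O(\omega_{r+1})$, while the slack is at least $\kappa\omega_r$.

For (v), note that $U\mapsto F_U(x^\circ)$ is submodular. So is $w$, which by partial summation is a positive combination of the rank functions $\dim\pi_UT_r$. By (ii), $F_U(x^\circ)+w(U)$ is always bounded below, and it is bounded above exactly for critical $U$. Hence unions of critical sets are critical.

Finally, suppose that a bounded $i\in V^*$ has a neighbour $j\notin V^*$. Adding $j$ to $U=V^*$ increases $F_U(x^\circ)+w(U)$ by at most $\omega_1-\lambda+(1-\alpha)x_j^\circ+w(\{j\})$. Apart from $w(\{j\})$, this expression equals
\[
-(\alpha-1)x^\circ_j\ \ (\alpha>1),\qquad-\omega_2\ \ (\alpha=1),\qquad-\tfrac{1-\alpha}{\alpha}(\omega_1-\alpha x_j^\circ)\ \ (\alpha<1).
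\]
By (iv) and $w(\{j\})\le\omega_2$, the increase is bounded above. So $V^*\cup\{j\}$ is critical, a contradiction.
\end{proof}

\subsection{Counting tuples}

The \emph{position} of a tuple is the vector $x=(\log D_{v_i})_i$, and the \emph{type} of $x$ is $(\lfloor x_i\rfloor)_i$. By (D1), at most $Cne^{-\alpha s}$ vertices have $\lfloor\log D_v\rfloor=s$. Let $\cD_A=\{\sum_a\sigma_a\xi_a\beta_a:|\xi_a|\le A\}$.

\begin{lemma}[Extensions]\label{l:ext}
Let $\cX\subset\RR^V$ lie in a translate of $\cD_A$, with $A$ fixed. Let $m_U$ and $M_U$ be the infimum and supremum of $e^{F_U+w(U)}$ on $\cX$, and let $U\subseteq U'$.
\begin{enumerate}
\item Among the types of points of $\pi_{U'}\cX$, only $O(e^{w(U')-w(U)})$ have any given projection to $U$.
\item Given a $U$-tuple, the sum of $\prod_{ij\in E(U')\setminus E(U)}\min(1,\theta_{ij})$ over its extensions to $U'$-tuples with position in $\pi_{U'}\cX$ is $O(M_{U'}/m_U)$.
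\end{enumerate}
\end{lemma}

\begin{proof}
After increasing $A$, the types lie in an integer translate of $\cD_A\cap\ZZ^V$. In a basis adapted to the flag $(\pi_UT_r)_r$, the set $\pi_U\cD_A$ lies between two constant multiples of a box with $d_r(U)$ sides of length $\omega_r$ for each $r$, and all other sides of length one. Hence $|\pi_U(\cD_A\cap\ZZ^V)|=\Theta(e^{w(U)})$ for large $A$.

Take a fibre of $\pi_{U'}(\cD_A\cap\ZZ^V)$ over a point of $\ZZ^U$, and add to it one lift of each point of $\pi_U(\cD_A\cap\ZZ^V)$. The sums are distinct points of $\pi_{U'}(\cD_{2A}\cap\ZZ^V)$. This proves (i). In (ii), each type contributes $O(e^{F_{U'}(x)-F_U(x)})$ for some $x\in\cX$, so (ii) follows from (i).
\end{proof}

\begin{lemma}[From sums to volumes]\label{l:vol}
Let $A_n\subset\RR^m$ be defined by boundedly many strict or weak linear inequalities, and meet at most $\nu_n$ unit lattice cubes. Suppose that all $x_i$ and $\omega_1-\alpha x_i$ tend to infinity uniformly on $A_n$. Then the sum of $\prod_i(c\alpha ne^{-\alpha x_i})^{-1}$ over the tuples with position $x\in A_n$ is $\operatorname{vol}(A_n)+o(\nu_n)$. This remains true if boundedly many vertices are excluded.
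\end{lemma}

\begin{proof}
Tile $\RR^m$ by cubes of small side $\eta$. By (D3), the sum over a cube that meets $A_n$ is $(1+O(\eta)+o(1))\eta^m$. Each coordinate has a diverging number of choices, so distinctness and exclusions do not matter.

The cubes that meet both $A_n$ and its complement lie in boundedly many slabs of width $O(\eta)$, inside the convex body $A_n+[-1,1]^m$. This body has volume $O(\nu_n)$ and width at least two in every direction. Its hyperplane sections therefore have area $O(\nu_n)$, and these cubes have total volume $O(\eta\nu_n)$. Let $\eta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{lemma}[Major contribution]\label{l:loc}
For every $\varepsilon>0$ there is a compact $K\subset\Omega$ such that, with probability at least $1-\varepsilon-o(1)$, at most $\varepsilon b_n$ copies have position outside $x(K)$.
\end{lemma}

A \emph{box} $\cB$ prescribes, independently of $n$, a degree $\delta_i$ for each bounded $i$, distinct vertices $v_i$ for the hubs $i$, and a bounded half-open interval for each remaining coordinate $\xi_a$. We require the closures of the intervals to satisfy the conditions that define $\Omega$. The intervals define a parallelepiped of positions for the free vertices. A $U$-tuple is \emph{in $\cB$} if it obeys the prescriptions on $U$, and the position of its free part lies in the projection of this parallelepiped.

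By (D2), the $V$-tuples in a box have positions in $x(K)$ for some compact $K\subset\Omega$. Conversely, by (D1), the tuples with positions in a given $x(K)$ are covered by finitely many disjoint boxes. Let $N(\cB)$ count the copies in $\cB$.

The kernel of $\pi_{V^*}$ is spanned by basis vectors. So a $V^*$-tuple $u$ determines the coordinates $\xi_a$ with $\beta_a\notin\ker\pi_{V^*}$. We write $\xi(u)$ for those among them for which a box prescribes intervals.

\begin{lemma}[Reduction to the core]\label{l:red}
For every box $\cB$ there is a fixed continuous function $\varphi\ge0$ such that
\[
\frac{N(\cB)}{b_n}-\sum_u\varphi(\xi(u))\,\II_u\longrightarrow0\quad\text{in probability},
\]
where $u$ runs over the $V^*$-tuples in $\cB$. If $V^*=\varnothing$, the sum is a single constant. For $\tau\ge2$, $\varphi$ depends on the degree sequence and the prescribed hubs only through their values $h_{v_i}$, and does so continuously. It is then positive if all prescribed degrees satisfy $\delta_i\ge k$ and $\PP(D=\delta_i)>0$.
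\end{lemma}

\begin{lemma}[Convergence of core counts]\label{l:conv}
Take finitely many boxes, possibly belonging to different counts. The numbers of present $V^*$-tuples in these boxes have bounded moments of every order, and converge jointly in distribution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Convergence.} Subdividing a box approximates $\varphi$ uniformly by step functions. Lemmas~\ref{l:red} and~\ref{l:conv} therefore give joint convergence of finitely many variables $N(\cB)/b_n$. By Lemma~\ref{l:loc}, the laws of $N/b_n$ form a Cauchy sequence in the Prokhorov metric, also jointly for several counts. Hence they converge. Averaging over the degrees gives the convergence in (i). Part (iv) follows from Lemma~\ref{l:loc} and \eqref{coord}. The claim $\PP(Z>0)>0$ will follow from (ii) and (iii).

\emph{Part (ii).} Let $t_n\to\infty$ with $t_n=o(\omega_R)$. Put $\cX=x^\circ+t_n\hat u+\cD_\eta$, where $\eta>0$ is so small that $[-\eta,\eta]^k\subset\Omega$. By Lemmas~\ref{l:lp}(iii) and~\ref{l:str}, all slacks of $(\mathrm X),(\mathrm B),(\mathrm A)$ tend to infinity on $\cX$, and so do all $\omega_1-\alpha x_i$. The minimum that defines $F_V$ is attained at a permanent constraint. Hence $e^{F_V+w(V)}=\Theta(b_n')$ on $\cX$, for a sequence $b_n'=b_ne^{O(t_n)}$.

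Let $N'$ count the copies with position in $\cX$. Lemma~\ref{l:prob}(ii), with $I_0=\varnothing$, and Lemma~\ref{l:vol} give $\EE N'=\Theta(b_n')$. For disjoint tuples, \eqref{fact} gives $\EE[\II_v\II_{v'}]=(1+o(1))\EE\II_v\,\EE\II_{v'}$. By Lemmas~\ref{l:prob}(i) and~\ref{l:ext}, overlapping tuples contribute $O(b_n'^2/\min_{U\ne\varnothing}m_U)=o(b_n'^2)$ to the second moment. So $N\ge b_ne^{-Ct_n}$ w.h.p. Since $t_n$ can grow arbitrarily slowly, the limit has no atom at zero.

\emph{Part (iii).} If $V^*=\varnothing$, there are no hubs. By Lemma~\ref{l:red}, each $N(\cB)/b_n$ converges to a constant that does not depend on the degree sequence, and is positive for some boxes. By Lemma~\ref{l:loc}, $Z$ is a positive constant.

Now let $V^*\ne\varnothing$, and fix $m\ge1$. With positive probability, $h_1,\dots,h_{mk}\in[1,2]$. On this event, take $m$ boxes that have the same intervals, prescribe a degree $\delta\ge k$ with $\PP(D=\delta)>0$ to all bounded vertices, and use disjoint sets of hubs from $[mk]$. If $H$ has no hubs, these boxes coincide. Their functions $\varphi$ exceed a constant $\gamma>0$ that does not depend on $m$.

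Count the choices of $m$ disjoint present $V^*$-tuples, one in each box. The mean is bounded away from zero by Lemmas~\ref{l:prob}(ii), \ref{l:str} and~\ref{l:vol}. The second moment is bounded by Lemma~\ref{l:conv}. So such a choice exists with probability bounded away from zero, and Lemma~\ref{l:red} gives $\PP(Z\ge m\gamma/2)>0$.
\end{proof}

\section{Major contribution: proof of Lemma~\ref{l:loc}}\label{s:loc}

We use Hoffman's bound \cite{Hof}: for a fixed feasible system of linear inequalities, the distance from a point to the solution set is at most a constant times the largest violation at that point.

By Lemma~\ref{l:prob}(i), the expected number of copies of $J$, as a subgraph, with type $\pi_{V_J}s$ is $O(e^{F_J(s)})$. The expected number of copies of $H$ with type $s$ is $O(e^{F_V(s)})$. For every $ij\in\bar E$, it is also
\begin{equation}\label{first}
O\big(\exp(F_V(s)-\kappa e^{s_i+s_j-\lambda})\big).
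\end{equation}

\emph{Step 1: the diverging scales.} Put $x^\circ_r=\sum_{j\le r}\omega_jy^{(j)}$. We construct sets of types $\cS_0\supseteq\dots\supseteq\cS_R$ such that only $o_{\PP}(b_n)$ copies have type outside $\cS_r$, and
\begin{equation}\label{near}
\operatorname{dist}(s-x^\circ_{j-1},\,\omega_jP_j)=O(\omega_{j+1})\qquad(s\in\cS_r,\ 1\le j\le r).
\end{equation}
Let $\cS_0=\ZZ^V\cap[0,C\omega_1]^V$, which contains all types that occur.

Suppose that $\cS_r$ is given, with $r<R$. By \eqref{near}, the components of $s-x^\circ$ of level $j\le r$ are $O(\omega_j)$, and all others are $O(\omega_{r+1})$. Hence
\[
|\pi_U\cS_r|=O(e^{w(U)}\omega_{r+1}^k),
\]
and all permanent slacks are $O(\omega_{r+1})$ on $\cS_r$. Obtain $\cS_{r+1}$ by deleting the types at which some slack is below $-(k+1)\omega_{r+2}$. This never happens for $(\mathrm B_i)$, so there are three cases.
\begin{itemize}
\item For $(\mathrm X_J)$, sum over the projections of these types to $V_J$. The expected number of such copies of $J$ is $O(1/\omega_{r+1})$, so w.h.p.\ no copy of $H$ is lost.
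\item For $(\mathrm O_J)$, the expected number of lost copies is $O(b_n/\omega_{r+1})$, since $F_V\le F_J$.
\item For $(\mathrm A_{ij})$, use \eqref{first} and a permanent $(\mathrm O_J)$. The expected loss is at most $b_n\exp(C\omega_{r+1}-\kappa\omega_{r+1}^{k+1})=o(b_n)$.
\end{itemize}
Let $s\in\cS_{r+1}$ and $y=(s-x^\circ_r)/\omega_{r+1}$. The constraints of stage $r+1$ were tight at all earlier stages. By \eqref{slack}, $(y,z_{r+1})$ violates them by at most $O(\omega_{r+2}/\omega_{r+1})$. Hoffman's bound gives \eqref{near} for $j=r+1$.

\emph{Step 2: the constant scale.} Split $\cS_R$ into shells $m-1\le|\xii|<m$. The projection of the $m$th shell to $U$ has $O(e^{w(U)}m^k)$ elements. By \eqref{slack}, each permanent slack equals $\ell(\xii)$. By Lemma~\ref{l:lp}(ii), these linear forms are all non-negative only on $T_R$. So Hoffman's bound shows that, for $m\ge2$, each type in the shell has a permanent slack below $-\kappa m$.

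In the first of the three cases above, the probability that such a copy exists is $O(m^ke^{-\kappa m})$. In the other two, the expected number of copies is $O(b_nm^ke^{-\kappa m})$ and $O(b_nm^k\exp(Cm-\kappa e^{\kappa m}))$, respectively. These bounds are summable in $m$. For a large constant $M$, discarding the types with $|\xii|>M$ thus loses at most $\varepsilon b_n/3$ copies, with probability at least $1-\varepsilon/2$.

\emph{Step 3: the boundary.} Each remaining type carries $O_M(b_ne^{-w(V)})$ copies in expectation. By \eqref{near}, its coordinate $\xi^{(r)}$ is within $o(1)$ of $Q_r$ for every $r\le R$. Comparing with volume, at most $C_M(\eta+o(1))e^{w(V)}$ of these types have $\xi^{(r)}\notin(1-\eta)Q_r$ for some $r$. For small $\eta$, Markov's inequality lets us discard them at the same cost as in Step 2. Passing from types to positions changes $\xii$ by $O(1)$, and the other coordinates by $o(1)$. So the remaining copies have coordinates in a fixed compact subset of $\Omega$. \qed

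\section{Reduction to the core: proof of Lemma~\ref{l:red}}\label{s:red}

Let $v$ be a $V$-tuple in $\cB$, and let $v^*$ be its restriction to $V^*$. By Lemma~\ref{l:str}(iv), Lemma~\ref{l:prob}(ii) applies uniformly, with $I_0$ the set of bounded vertices. The limits $q_i$ are determined by the box. They vanish unless $i$ is a hub and $\tau<2$.

From \eqref{fact}, take the factors that belong to pairs not contained in $V^*$, evaluated at $\theta_{ij}$, and the factors $\psi_i$ with $i\notin V^*$. Let $\chi_v$ be their product, multiplied by $\prod_{ij\in E\setminus E(V^*)}\min(1,\theta_{ij})$.

\subsection{Conditional variance}

We claim that
\begin{equation}\label{L2}
\EE\Big(\sum_{v\in\cB}(\II_v-\chi_v\II_{v^*})\Big)^2=o(b_n^2).
\end{equation}
Consider a pair $v,v'$, and let $W$ be the set of indices $i$ for which $v_i'$ occurs in $v$. By Lemma~\ref{l:prob}(i), each of the four terms in $\EE[(\II_v-\chi_v\II_{v^*})(\II_{v'}-\chi_{v'}\II_{v'^*})]$ is $O(p_{v,v'})$, where
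\[
p_{v,v'}=\prod_{ij\in E}\min(1,\theta_{ij}(v))\prod_{ij\in E\setminus E(W)}\min(1,\theta_{ij}(v')).
\]
By Lemmas~\ref{l:str}(ii) and~\ref{l:ext}, the sum of $p_{v,v'}$ for a given $W$ is $O(b_n^2/m_W)$. This is always $O(b_n^2)$, and it is $o(b_n^2)$ if $W\not\subseteq V^*$. By symmetry, it remains to treat the pairs whose common vertices lie in both $v^*$ and $v'^*$.

If the requirements of the two cores conflict, all four terms vanish. Otherwise, apply \eqref{fact} to each term. By Lemma~\ref{l:str}(v), a bounded core vertex has no neighbour outside the core, and every vertex outside the core has $q_j=0$. So the factors $\psi_i$ of core vertices are the same in all four terms. Every factor that does not belong to the union of the cores is a factor of exactly one of $\chi_v,\chi_{v'}$. Each term therefore equals
\[
\chi_v\chi_{v'}\,\EE[\II_{v^*}\II_{v'^*}]+o(p_{v,v'}),
\]
uniformly. The main terms cancel, which proves \eqref{L2}.

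\subsection{Convergence of the expected number of extensions}

Fix a $V^*$-tuple $u$ in $\cB$. To extend it, we choose each bounded vertex outside the core in $n(\PP(D=\delta_i)+o(1))$ ways. We then choose the free vertices outside the core with position in a parallelepiped. This is parametrized by the interval coordinates $\xi_a$ with $\beta_a\in\ker\pi_{V^*}$. There are $d_r(V)-d_r(V^*)$ such vectors at level $r$, so the Jacobian is a constant times $e^{w(V)-w(V^*)}$.

By (D4) and Lemma~\ref{l:str}(ii),(iii),(v), there is a fixed continuous function $\Phi$ such that, uniformly,
\[
\chi_v\prod_{i\notin V^*}ne^{-\alpha x_i}=b_ne^{w(V^*)-w(V)}\big(\Phi(\xii)+o(1)\big).
\]
Cut the parallelepiped into pieces on which $\Phi$ is nearly constant, and apply Lemmas~\ref{l:ext}(i) and~\ref{l:vol}. This gives
\[
b_n^{-1}\sum_{v\in\cB:\,v^*=u}\chi_v=\varphi(\xi(u))+o(1)
\]
uniformly in $u$, where $\varphi$ is a constant multiple of the integral of $\Phi$ over the intervals just described. By Lemmas~\ref{l:prob}(i) and~\ref{l:ext}, $\EE\sum_u\II_u=O(1)$. Together with \eqref{L2}, this proves the approximation.

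For $\tau\ge2$, the limit in (D4) is deterministic and $\psi_i=(\delta_i)_{\rho_i}\delta_i^{-\rho_i}$. The coordinate of a hub tends to $\log h_{v_i}$, and $\theta_{ij}$ is bounded for $ij\in\bar E$. This gives the remaining claims about $\varphi$. \qed

\section{Convergence of core counts: proof of Lemma~\ref{l:conv}}\label{s:conv}

A \emph{seed} consists of one of the given boxes, a non-empty critical set $U$ for the corresponding count, and a $U$-tuple in that box. Its \emph{support} is its set of vertices. The \emph{pattern} of a finite sequence of seeds records their boxes, their sets $U$, and which of their entries coincide.

\begin{lemma}[Convergence of moments]\label{l:pat}
The expected number of sequences of present seeds with a given pattern converges to a finite limit. The limit is zero if the common vertices of two of the seeds occupy a non-critical set in one of them.
\end{lemma}

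\begin{proof}
Let $U_l$ be the set of the $l$th seed, and let $W_l\subseteq U_l$ index its entries that occur in earlier seeds. By Lemmas~\ref{l:prob}(i) and~\ref{l:ext}, the expectation is $O(\prod_lM_{U_l}/m_{W_l})$. This is bounded, and it tends to zero unless every $W_l$ is critical. Putting two given seeds first proves the second claim.

Assume that every $W_l$ is critical. We may also assume that the adjacency requirements and the prescriptions of the boxes are consistent, since otherwise the expectation is eventually zero. Let $x$ be the position of the free vertices in the union of the seeds. It ranges over a bounded polyhedron $A_n$. By Fourier--Motzkin elimination, $A_n$ is given by a fixed system of affine inequalities in $x$ and the $\omega_r$. By Lemma~\ref{l:ext}(i), it meets $O(\nu_n)$ unit cubes, where
\[
\nu_n=\prod_le^{w(U_l)-w(W_l)}
\]
is a monomial in the $\omega_r$ with integer exponents.

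Multiply the probability that all seeds are present by $\prod ne^{-\alpha x_i}$, taken over all vertices of their union. By \eqref{fact}, (D4) and Lemma~\ref{l:str}(iii), the result is $\prod_le^{F_{U_l}-F_{W_l}}$ times a factor that, up to $o(1)$, is a fixed continuous function of the bounded forms $x_i+x_j-\lambda$. For critical $U$, the function $F_U+w(U)$ is a minimum of permanent slacks that involve only $U$. So the result equals
\[
\nu_n^{-1}\big(\Phi(\zeta(x))+o(1)\big)
\]
uniformly. Here $\Phi$ is fixed and continuous, and $\zeta$ is a fixed list of affine forms in $x$ and the $\omega_r$ that are bounded on $A_n$.

Divide the range of $\zeta$ into small cubes, and let $A_n'$ be the part of $A_n$ that corresponds to one of them. By (D2) and Lemma~\ref{l:vol}, it suffices to show that $\operatorname{vol}(A_n')/\nu_n$ converges.

The volume of a polytope with fixed facet normals is a piecewise polynomial function of the right-hand sides, with finitely many polyhedral pieces. Every affine form in the $\omega_r$ has constant sign for large $n$. Hence $\operatorname{vol}(A_n')/\nu_n$ is eventually a fixed Laurent polynomial in the $\omega_r$. The ratio of two distinct monomials tends to $0$ or $\infty$. Since our Laurent polynomial is bounded, it converges.
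\end{proof}

These moments may grow too fast to determine a distribution, so we use them indirectly.

\begin{proof}[Proof of Lemma~\ref{l:conv}]
Let $\cZ$ be the set of present seeds. By Lemma~\ref{l:pat}, $|\cZ|$ has bounded moments. The \emph{shape} of a set of seeds is its pattern up to reordering. There are finitely many shapes of each size, so it suffices to show that the probability of each shape converges. The set $\cZ$ is closed under restricting seeds to non-empty critical subsets. We therefore fix a shape with this property.

Let $G$ be a set of seeds of this shape. Call a seed outside $G$ \emph{minimal} if all its restrictions to non-empty proper critical subsets lie in $G$. Let $Y_G$ be the number of distinct supports of present minimal seeds. Then $\cZ=G$ if and only if $G\subseteq\cZ$ and $Y_G=0$. By the Bonferroni inequalities, the probability of our shape lies between consecutive partial sums of $\sum_{m\ge0}(-1)^mS_m(n)$, where
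\[
S_m(n)=\sum_G\EE\Big[\mathbf 1_{\{G\subseteq\cZ\}}\binom{Y_G}m\Big].
\]
Inclusion--exclusion over the seeds with a given support gives
\[
S_m(n)=\sum_{G,G'}(-1)^{|G'|-m}\,\PP(G\cup G'\subseteq\cZ),
\]
where $G'$ runs over the sets of minimal seeds with exactly $m$ distinct supports. A support carries boundedly many seeds, and minimality depends only on the pattern. So $S_m(n)$ is a fixed linear combination of the expectations in Lemma~\ref{l:pat}, and it has a limit $S_m$.

It remains to show that $S_m\to0$. The number $m!\,S_m(n)$ is at most the expected number of choices of $G$ and a sequence of $m$ minimal seeds with distinct supports, all present. By Lemma~\ref{l:pat}, we may assume that any two of these seeds meet in a set that is critical in both. Their intersection is a proper subset of at least one of the two supports. By minimality, it is empty or the support of a seed of $G$.

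Thus the $m$ seeds share only vertices of $G$, which leaves at most $C^m$ patterns. By Lemmas~\ref{l:prob}(i) and~\ref{l:ext}, each pattern contributes at most $(1+o(1))C^{m+1}$. Here $C$ depends on the shape, but not on $m$. Hence $S_m\le C^{2m+1}/m!\to0$.
\end{proof}

\section{Explicit scalings: proof of Theorem~\ref{t:expl}}\label{s:expl}

Write
\[
\Psi_U(y)=\min_{J:\,V_J=U}f_{J,1}(y)=\sum_{i\in U}(1-\alpha y_i)-\sum_{ij\in E(U)}(\lambda_1-y_i-y_j)_+.
\]

\emph{Parts (i) and (ii).} Let $y$ maximize $\Psi_V$ on $[0,1/\alpha]^V$, and let $U\subseteq V$. Obtain $y'$ by replacing $y_i$ with $\max(y_i,\lambda_1/2)$ for $i\in U$. This is allowed, since $\lambda_1/2<1/\alpha$, and it does not decrease $\Psi_V-\Psi_U$. By optimality,
\[
\Psi_U(y)\ge\Psi_U(y')=\sum_{i\in U}(1-\alpha y_i')\ge0 .
\]
So every $(\mathrm X_J)$ holds at $y$, and it can be tight only if $y_i=1/\alpha$ on $V_J$. Thus $P_1$ is the set of maximizers of $\Psi_V$, and $d_1(V_J)=0$ for every retained $(\mathrm X_J)$. Since $\lambda_2=0$, stage 2 has no constant terms. By Lemma~\ref{l:lp}, $b_n=n^{z_1}(\log n)^{\dim P_1}$. This proves (ii).

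For $\alpha<1$, put $u_i=1-\alpha y_i\in[0,1]$. Then $\Psi_V=\sum_iu_i-\alpha^{-1}\sum_{ij\in E}(u_i+u_j-1)_+$. If $u_i+u_j>1$ on an edge, a small decrease of $u_i$ increases $\Psi_V$. So the maximizers are exactly the vectors that attain $\iota(H)$, which proves (i).

\emph{Part (iii).} Let $0$ be the centre. Then $\Psi_V=1-y_0+\sum_{i=1}^m\min(1-y_i,y_0)$. Its maximum $z_1=m$ is attained only at $y_0=1$, $y_1=\dots=y_m=0$. Stage 2 maximizes $-y_0+\sum_i\min(-y_i,y_0-1)$ subject to $y_0\le0\le y_i$. So $z_2=-m$ and $P_2=\{0\}\times[0,1]^m$. Stage 3 has no constant terms. Hence $(a_1,a_2,a_3)=(m,-m,m)$, and the later exponents vanish.

\emph{Part (iv).} Let $1,2$ be the non-leaves. All feasible $y$ have $y_i<1/2$, so the objective is $1+\sum_i(\deg(i)-\alpha)y_i$. The existence constraint of the edge $12$ reads $(\alpha-1)(y_1+y_2)\le1$. Thus $P_1$ is the segment on which this is an equality, $y_1,y_2\le1/\alpha$, and $y$ vanishes on the leaves. No other existence constraint is retained. As $d_1(\{1,2\})=1$, stage 2 has the same constraint. So $z_2=(m-\alpha)/(\alpha-1)=z_1-1$ and $T_2=T_1$. This gives $a_1=a_2=(m-1)/(\alpha-1)$. \qed

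\section{Induced subgraphs: proofs of Theorems~\ref{t:counter} and~\ref{t:iter}}\label{s:ind}

In this section $\alpha\in(1,2)$, so that $\lambda=\omega_1$.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $o$ be the centre of the star and $a$ its neighbour in $K_6$. Let $\bar y$ be the average of $y_b$ over the other five vertices $b$ of the clique. We use $-t_+\le-\gamma t$ for $\gamma\in[0,1]$, with $\gamma=0$ on the edge $oa$, $\gamma=\alpha/5$ on the edges $ab$, and $\gamma=1$ on all others. This gives
\[
\Psi_V(y)\le-3-\alpha+(m-\alpha)y_o+(20-4\alpha)\bar y-(\alpha-1)\sum_{\text{leaves }i}y_i .
\]
The forbidden pairs give $y_o\le1-\max_by_b$. The existence constraint of the $K_5$ gives $\bar y\ge1/(4-\alpha)$. Since $m-\alpha>20-4\alpha$, we get $\Psi_V\le2+(m-2\alpha)\eta$, where $\eta=(3-\alpha)/(4-\alpha)$. Equality holds exactly when $y_o=y_a=\eta$, all $y_b=1-\eta$, and $y$ vanishes on the leaves.

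This point is feasible. Indeed, $1/2<\eta<1/\alpha$, so adding $o$, $a$ or a leaf to $U$, in this order, increases $\Psi_U$. A set of $j$ vertices $b$ has $\Psi_U=j(5-j)(2-\alpha)/(8-2\alpha)\ge0$. So $P_1$ is a single point, stage 2 has no constant terms, and $b_n$ is as claimed.

The problem in \cite[(2.3)]{HLS} partitions the non-leaves into sets $S_1,S_2,S_3$, such that each vertex of $S_2$ is adjacent to all other vertices of $S_2\cup S_3$. It maximizes
\[
|S_1|-|S_2|-\big(2e(S_1)+e(S_1,S_3)+e(S_1,V_1)-e(S_2,V_1)\big)/\alpha,
\]
where $V_1$ is the set of leaves and $e$ counts edges. If $o\notin S_2$, the value is at most $7$. If $o\in S_2$, all five vertices $b$ lie in $S_1$. Placing $a$ in $S_2$, $S_3$ or $S_1$ then gives $3+(m-20)/\alpha$, $4+(m-25)/\alpha$ or $5+(m-30)/\alpha$. The first value is the largest and exceeds $7$, so the optimizer is unique.

Now \cite[Theorem 2.1(i)]{HLS} asserts that, in almost all induced copies, the vertices of $S_1$ have degree at most $t=n^{(\alpha-1)/\alpha}\log n$. Given the degrees, the expected number of copies of $K_5$ on such vertices is at most
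\[
C\Big(\sum_{v:\,D_v\le t}D_v^4/L_n^2\Big)^5=O\big((t^{4-\alpha}/n)^5\big)=n^{-5(2-\alpha)^2/\alpha+o(1)} .
\]
So w.h.p.\ there is no such copy of $H_m$, whereas $N>0$ w.h.p.\ by Theorem~\ref{t:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iter}]
We arrange that each stage has to share the gain from $d_{j}$ between two equally valuable cliques. The freedom in this choice produces a gain at the next stage.

\emph{Step 1: the graph.} Take \emph{centres} $f^\pm$ and $o_j^\pm$, $0\le j\le r$. Take also disjoint cliques, called \emph{blocks}: $A^\pm$ of sizes $q_\pm$, and $G_0$ and $G_j^\pm$, $1\le j\le r$, of a size $q$ divisible by $10$. Assign a centre $o(b)$ to each block vertex $b$ as follows:
\begin{itemize}
\item all of $A^\pm$ is assigned to $f^\pm$;
\item half of $G_0$ is assigned to each of $o_0^+,o_0^-$;
\item one fifth of $G_j^\pm$ is assigned to each of $o_{j-1}^+,o_{j-1}^-,o_j^\pm$, and two fifths to $f^\pm$.
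\end{itemize}
Write $y_o=\frac12+t_o$ for centres and $y_b=\frac12-t_b$ for block vertices. For a block $G$, put
\[
g_G=-f_{G,1}(y)=(|G|-1-\alpha)\sum_{b\in G}t_b-|G|(2-\alpha)/2.
\]
This vanishes when the average of $t_b$ over $G$ is $\vartheta_{|G|}$, where $\vartheta_q=(2-\alpha)/(2(q-1-\alpha))$.

Let $\varepsilon_\pm=\vartheta_{q_\pm}/\vartheta_q-1$ and $c_j=(1-(-2)^j)/3$. All $g_G$ vanish at the point with $t_b=t_{o(b)}$ and $t_o=\vartheta_q(1+e_o)$, where
\[
e_{f^\pm}=\varepsilon_\pm,\qquad e_{o_0^\pm}=\pm\tfrac12,\qquad e_{o_j^\pm}=2c_{j-1}(\varepsilon_++\varepsilon_-)-2\varepsilon_\pm\quad(j\ge1).
\]
Apart from $\pm\frac12$, these are distinct linear forms in $(\varepsilon_+,\varepsilon_-)$. We can therefore choose large $q,q_\pm$ such that the $t_o$ are distinct, lie in $(0,1/\alpha-1/2)$, and are largest at $o_0^+$.

Join the centres to each other. Join each block vertex $b$ to the centres $o$ with $t_o>t_{o(b)}$. Attach $m_o$ leaves to each centre $o$, with $m_o$ chosen below. The resulting graph $H$ is connected, since every block has a neighbour of $o_0^+$. Let $y^*$ be the point above, with value zero on the leaves.

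\emph{Step 2: the first stage.} At $y^*$, the block edges and leaf edges have $y_i+y_j<1$, and all other edges have $y_i+y_j>1$. So only one $(\mathrm O_J)$ can be tight. Centres and leaves contribute positively to every $\Psi_U$. So does a set of $u$ vertices of a block $G$ with $0<u<|G|$, because it contributes at least
\[
u(2-\alpha)/2-(u-1-\alpha)_+|G|\vartheta_{|G|}>0 .
\]
The other tight constraints are thus $y_i\ge0$ for the leaves, $s_b:=t_b-t_{o(b)}\ge0$, and $g(S):=\sum_{G\in S}g_G\le0$ for the non-empty families $S$ of blocks. The quantities $g_G$, $s_b$, the leaf values and $t_{o_0^+}-t_{o_0^-}$ form a system of affine coordinates.

Near $y^*$, the objective is
\[
\sum_o(m_o-\alpha)t_o-\sum_Gg_G-(\alpha-1)\sum_{\text{leaves }i}y_i+\text{const}.
\]
We choose the $m_o$ such that, identically in the $t_o$,
\[
\sum_o(m_o-\alpha)t_o=\sum_G(1+\gamma_G)(|G|-1-\alpha)\sum_{b\in G}t_{o(b)},
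\]
where $\gamma_{A^\pm}>0$, and the blocks with index $j$ have a common weight $\gamma_j$ with $0<\gamma_0<\dots<\gamma_r$. This is possible. The identity gives $m_{o_j^+}=m_{o_j^-}$, and it defines a triangular affine bijection from the $r+3$ weights to the $r+3$ leaf numbers. The image of the open cone of allowed weights contains a point with positive integer coordinates.

Up to a constant, the objective is now $\sum_G\gamma_Gg_G$ minus a positive combination of the $s_b$ and the leaf values. Let $\Delta_j$ be the direction that raises $t$ by one at $o_j^+$ and its assigned vertices, and lowers it by one at $o_j^-$ and its assigned vertices. These directions have disjoint supports. The direction $\Delta_0$ changes no $g_G$. For $j\ge1$, $\Delta_j$ changes only $g_{G_j^+}$ and $g_{G_j^-}$, by opposite amounts. By convexity, $y^*$ is optimal, lies in the relative interior of $P_1$, and $T_1=\RR\Delta_0$. Also $a_1=\Psi_V(y^*)>0$.

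\emph{Step 3: the later stages.} From now on $g_G$ denotes its linear part. Every later optimum has $s_b=0$ and vanishes on the leaves. Stage $j+1$ thus maximizes $\sum_G\gamma_Gg_G$ subject to $g(S)\le d_j(\bigcup S)$ for the retained families $S$. Let $S_i$ consist of the blocks with index at least $i$, for $0\le i\le r$.

We show by induction on $j$ that $T_j$ is spanned by $\Delta_0,\dots,\Delta_{j-1}$, and that stage $j+1$ retains all $S_i$, the singletons $\{A^\pm\}$, and the singletons $\{G_i^\pm\}$ with $i\ge j$. Step 2 gives the case $j=1$. Suppose that it holds for some $j\le r$. Then $d_j(\bigcup S)$ is $1$ if $S$ contains a block with index $j-1$ or $j$, and $0$ otherwise. With $\gamma_{-1}=0$, the objective satisfies
\[
\sum_\pm\gamma_{A^\pm}g_{A^\pm}+\sum_{i=0}^r(\gamma_i-\gamma_{i-1})\,g(S_i)\le\gamma_j .
\]
Equality holds exactly when $g_{A^\pm}=0$ and $g(S_i)=\mathbf 1_{\{i\le j\}}$ for all $i$. The singleton constraints then force $g_{G_i^\pm}=0$ for $i>j$. Conversely, every choice of $g_{G_j^\pm}\ge0$ with sum one, and all other $g_G=0$, is feasible and optimal. Hence $z_{j+1}=\gamma_j$ and $T_{j+1}=T_j+\RR\Delta_j$, and the induction continues.

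We conclude that $a_{j+1}=1+\gamma_j>0$ for $1\le j\le r$.
\end{proof}

\end{document}
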